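\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Qs}{\widetilde Q}

\title{Sharp isodiametric bounds for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximization of the $k$-th Steklov eigenvalue $\sigma_k$ among domains in $\R^n$ of given diameter $D$. For convex domains we solve this problem up to a bounded error in every dimension: the maximum of $D\sigma_k$ is $\pi k/\xi_n+O(1)$, where $\xi_n$ is the root of an explicit Bessel equation, and the maximizers are asymptotic to round cylinders of radius $1/\sigma_k$. In the plane, the constant $2\pi$ in the Hersch--Payne--Schiffer inequality drops asymptotically to $2\pi/\xi_2\approx5.237$ on convex domains, where $\xi_2\tanh\xi_2=1$. For arbitrary domains we prove that the supremum of $D\sigma_k$ is $(2+o(1))\sqrt n\,k$ as $n\to\infty$, uniformly in $k$. We also find the best constant in the volume--diameter inequality for every $k$ and $n$. The proofs use an isoperimetric inequality for the whole negative Robin spectrum of a convex cross-section, a Riccati equation for the volume profile, and Gaussian averages of plane waves.
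\end{abstract}

\section{Introduction}

A large diameter forces small Steklov eigenvalues, both on trees and in Euclidean space. For the first nonzero eigenvalue of a tree, the sharp bound is due to He and Hua \cite{HH}, and the extremal trees of given order were described by Lin and Zhao \cite{LZ} and by Ai, Lin, and Shi \cite{ALS}. This paper treats the Euclidean problem on which the question in \cite{ALS} is modelled.

Throughout, $n\ge2$, $m=n-1$, and a domain is a bounded connected open set with Lipschitz boundary. The Steklov problem on a domain $\Omega\subset\R^n$ is
$$
\Delta u=0\quad\text{in }\Omega,\qquad \partial_\nu u=\sigma u\quad\text{on }\partial\Omega .
$$
Its eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ are the min--max values of $\int_\Omega|\nabla u|^2/\int_{\partial\Omega}u^2$. We write $D$ for the diameter, $P$ for the perimeter, and $b_j$ for the volume of the unit ball $B^j\subset\R^j$. Points of $\R^n$ are written $z=(x,y)\in\R\times\R^m$. Our subject is the pair of quantities
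$$
M_k(n)=\sup_{\Omega\subset\R^n}D(\Omega)\sigma_k(\Omega),\qquad
M_k^{\rm c}(n)=\sup_{\Omega\subset\R^n\text{ convex}}D(\Omega)\sigma_k(\Omega),\qquad k\ge1 .
$$

Bogosel, Bucur, and Giacomini \cite{BBG} proved that $M_k(n)\le C(n)k^{1+2/n}$. Al Sayed, Bogosel, Henrot, and Nacry \cite{ABHN} took up the problem of finding the optimal bound and the optimal shapes. They showed that $M_k^{\rm c}(n)$ is attained, though never by a ball, and computed planar maximizers numerically. Answering questions from the survey \cite{CGGS}, Gu and Wan \cite{GW} recently proved
\begin{equation}\label{eq:GW}
D\sigma_k\le C(n)k,\qquad D^2\sigma_k\le C(n)k^2\bigl(|\Omega|/D\bigr)^{1/m}
\end{equation}
for all domains, with optimal exponents and unspecified constants. Their lower bound $M_k(n)\ge2k$ comes from a chain of $k$ balls. For simply connected planar domains there is also the Hersch--Payne--Schiffer inequality $P\sigma_k\le2\pi k$ \cite{HPS}. It is sharp for every $k$, along domains that degenerate to $k$ disks \cite{GP}.

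Let $\xi=\xi_n$ be the positive root of
$$
\xi\, I_{m/2}(\xi)=I_{m/2-1}(\xi),
$$
where $I_\alpha$ is the modified Bessel function. Then $\xi_2\approx1.1997$ solves $\xi\tanh\xi=1$, the equation of the critical catenoid \cite{FS}, and $n-1\le\xi_n^2\le n$. For a convex domain let $V_1$ be the first intrinsic volume, that is, the mean width normalized to equal the length on segments. Thus $D\le V_1\le C(n)D$, and $V_1=P/2$ in the plane.

Our first result gives the maximal value and the maximizing shape in the convex class.

\begin{theorem}\label{thm:convex}
For every $n\ge2$ there is a constant $C_n$ such that
$$
\frac{\pi k}{\xi_n}-C_n\ \le\ M_k^{\rm c}(n)\ \le\ \sup_{\Omega\text{ convex}}V_1(\Omega)\sigma_k(\Omega)\ \le\ \frac{\pi k}{\xi_n}+C_n\qquad(k\ge1).
$$
Moreover, let $\Omega_k$ be convex domains for which $D\sigma_k$ or $V_1\sigma_k$ equals $\pi k/\xi_n+o(k)$. Then, after rigid motions,
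$$
\Bigl\{\Bigl(\frac{x}{D(\Omega_k)},\,\sigma_k(\Omega_k)\,y\Bigr):(x,y)\in\overline{\Omega_k}\Bigr\}\longrightarrow[0,1]\times\overline{B^m}
$$
in the Hausdorff distance.
\end{theorem}

In particular, the sharp form of the Hersch--Payne--Schiffer inequality for convex planar domains is
$$
\sup_{\Omega\subset\R^2\text{ convex}}P(\Omega)\sigma_k(\Omega)=\frac{2\pi}{\xi_2}\,k+O(1).
$$
The coefficient lies strictly between the Weyl constant $\pi$ and the simply connected constant $2\pi$.

The convex constant $\pi/\xi_n$ decays like $\pi/\sqrt n$. Without convexity the constant grows with the dimension, so chains of balls are far from optimal.

\begin{theorem}\label{thm:all}
We have
$$
\lim_{n\to\infty}\ \sup_{k\ge1}\ \Bigl|\frac{M_k(n)}{2\sqrt n\,k}-1\Bigr|=0 .
$$
In particular, the best constant in the first inequality of \eqref{eq:GW} is $(2+o(1))\sqrt n$.
\end{theorem}

The second inequality of \eqref{eq:GW} can be made exact. Put
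$$
\ell_n=\frac{2}{2m-1}\int_0^1\frac{(m-1+r^m)\sqrt{m-1+r^m/2}}{\sqrt{r(1-r^m)}}\,dr,\qquad
\gamma_n=\Bigl(1+\frac1{2m}\Bigr)^2\Bigl(m+\frac12\Bigr)^{1/m}\ell_n^2 .
$$
Then $\gamma_2=12$ and $\ell_n\ge4/3$, and $\ell_n\sim2\sqrt n$ by dominated convergence.

\begin{theorem}\label{thm:volume}
Every domain $\Omega\subset\R^n$ satisfies
$$
\sigma_k(\Omega)\le\frac{\gamma_nk^2}{D^2}\Bigl(\frac{|\Omega|}{b_mD}\Bigr)^{1/m}\qquad(k\ge1),
$$
and the constant is best possible for each pair $(k,n)$. In the plane this reads $\sigma_k\le6k^2|\Omega|/D^3$.
\end{theorem}

We do not determine $M_k(n)$ or $M_k^{\rm c}(n)$ exactly for an individual pair $(k,n)$.

All three proofs count negative directions. For a domain $\Omega$ of any dimension let
$$
Q_\Omega(u)=\int_\Omega|\nabla u|^2-\int_{\partial\Omega}u^2,\qquad u\in H^1(\Omega).
$$
The index $N(\Omega)$ of this form is the number of $j\ge0$ with $\sigma_j<1$. After scaling so that $\sigma_k=1$ we have $N(\Omega)\le k$, and the task is to bound the length of $\Omega$ by its index. For an open interval $I$, let $N(\Omega;I)$ be the index on functions that vanish outside $I\times\R^m$. Then $\sum_IN(\Omega;I)\le N(\Omega)$ for disjoint intervals.

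A narrow cross-section produces many longitudinal modes, and a wide one produces transversal modes. We first show that the unit ball is the best compromise among convex cross-sections. A compactness argument then forces nearly extremal convex domains to be cylinders; a related analysis of collapsing convex sets was made for Laplace eigenvalues by Frank and Larson \cite{FL}. The bounded remainder comes from a finer count near the cylinder, where an excess radius $\delta$ loses $O(\delta)$ longitudinal modes per unit length and gains $c\sqrt\delta$ transversal ones. For arbitrary domains we solve the longitudinal problem exactly. We then show that in high dimension any slab that is too thick carries very many modes.

Section~\ref{sec:cross} proves the inequality for cross-sections. Section~\ref{sec:convex} contains the reduction to cylinders and the proof of Theorem~\ref{thm:convex}. Theorems~\ref{thm:volume} and~\ref{thm:all} are proved in Section~\ref{sec:all}.

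\section{Optimization of the cross-section}\label{sec:cross}

\subsection{Test functions built from the boundary distance}

Let $\omega\subset\R^m$ be a convex domain, and let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of the Robin form $Q_\omega$ in $L^2(\omega)$. Define
$$
\kappa_j(\omega)=\sqrt{\max\{-\lambda_j,0\}},\qquad \Xi(\omega)=\sum_{j\ge0}\kappa_j(\omega).
$$
A long cylinder over $\omega$ has about $\Xi(\omega)/\pi$ negative directions per unit length.

Since $\sigma_1(B^m)=1$, the unit ball has exactly one negative eigenvalue. It is $-\xi^2$, with eigenfunction $|y|^{1-m/2}I_{m/2-1}(\xi|y|)$. We normalize this eigenfunction as $\Phi(1-|y|)$, where $\Phi\colon[0,1]\to(0,1]$ is smooth and $\Phi(0)=1$. The constant test function gives $\xi^2\ge m$. The estimate
$$
\int_{\partial B^m}v^2=\int_{B^m}(mv^2+2v\,y\cdot\nabla v)\le\int_{B^m}\bigl(|\nabla v|^2+(m+1)v^2\bigr)
$$
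gives $\xi^2\le m+1$. For $m=1$ we have $\xi<1.2$.

Let $\rho(\omega)$ be the radius of the ball with the same perimeter as $\omega$; for $m=1$ let it be half the length of $\omega$. It is strictly increasing under inclusion. By the general Brunn--Minkowski theorem \cite[Section 7.4]{Sch}, $\rho(\omega+\omega')\ge\rho(\omega)+\rho(\omega')$.

We use the following theorem of Bucur, Ferone, Nitsch, and Trombetti \cite[Theorem 2.1]{BFNT}: every convex domain $\omega\subset\R^m$, $m\ge2$, satisfies $\int_{\partial\omega}|y|^2\ge P(\omega)(|\omega|/b_m)^{2/m}$. With the isoperimetric inequality it gives
\begin{equation}\label{eq:moment}
\int_{\partial\omega}|y-c|^2\ge m\,\rho(\omega)\,|\omega|\qquad\text{for all }c\in\R^m .
\end{equation}
For $m=1$ this is elementary.

Let $d$ be the distance to $\partial\omega$. The next lemma is the parallel-set argument of \cite{BFNT2}. We include it because the test function itself is needed later.

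\begin{lemma}\label{lem:parallel}
If $R\ge\max\{1,\rho(\omega)\}$, then $\phi=\Phi(d/R)$ satisfies $Q_\omega(\phi)\le-\xi^2R^{-1}\|\phi\|_2^2$. If $\rho(\omega)\le1$ and $\omega$ is not a unit ball, then $\kappa_0(\omega)>\xi$.
\end{lemma}

\begin{proof}
Suppose that $R=1$, and let $r_0\le1$ be the inradius. For $s<r_0$ we have $\{d>s\}+sB^m\subset\omega$. Hence $\rho(\{d>s\})\le\rho(\omega)-s\le(1-s)\rho(\omega)$. By the coarea formula,
$$
\int_\omega(|\nabla\phi|^2+\xi^2\phi^2)\le P(\omega)\int_0^{r_0}(\Phi'^2+\xi^2\Phi^2)(1-s)^{m-1}\,ds\le P(\omega),
$$
since the integral over $[0,1]$ equals $1$ by the eigenvalue equation on $B^m$. The last inequality is strict unless $r_0=1$, in which case $\omega$ is a unit ball. For $R>1$, apply this to $\omega/R$ and scale back. In the Rayleigh quotient the boundary term is multiplied by $R^{-1}$ and the gradient term by $R^{-2}\le R^{-1}$.
\end{proof}

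The function $d$ is concave, hence superharmonic. For Lipschitz $F\ge0$, we test $-\Delta d\ge0$ against $F\min\{1,d/\eps\}$ and let $\eps\to0$. This gives
\begin{equation}\label{eq:super}
\int_{\partial\omega}F\ge-\int_\omega\nabla F\cdot\nabla d ,
\end{equation}
valid for convex domains of any dimension. The following consequence compares Dirichlet-to-Neumann forms at two Helmholtz parameters. Comparisons of this kind have been studied in \cite{GKLP} and, for convex sets, by Grebenkov, Levitin, Polterovich and their collaborators; we claim no novelty for it.

\begin{lemma}\label{lem:affine}
If $v$ is affine and $\kappa>0$, then
$$
Q_\omega(ve^{-\kappa d})+\kappa^2\|ve^{-\kappa d}\|_2^2\le\int_\omega|\nabla v|^2-(1-\kappa)\int_{\partial\omega}v^2 .
$$
\end{lemma}

\begin{proof}
Put $w=e^{-\kappa d}$. Since $v$ is harmonic and $vw^2-v\in H^1_0(\omega)$,
$$
\int_\omega|\nabla(vw)|^2=\int_\omega\bigl(\nabla v\cdot\nabla(vw^2)+v^2|\nabla w|^2\bigr)=\int_\omega\bigl(|\nabla v|^2+\kappa^2v^2w^2\bigr).
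$$
By \eqref{eq:super} with $F=v^2w^2$,
$$
2\kappa\int_\omega v^2w^2\le\int_{\partial\omega}v^2+\int_\omega\nabla(v^2)\cdot\nabla\frac{1-w^2}{2\kappa}\le\int_{\partial\omega}v^2,
$$
because $\Delta(v^2)\ge0$, while $1-w^2$ is nonnegative and vanishes on $\partial\omega$. The two displays give the claim.
\end{proof}

\subsection{Exact optimization among convex cross-sections}

\begin{theorem}\label{thm:cross}
Every convex domain $\omega\subset\R^m$ satisfies $\Xi(\omega)\ge\xi$, with equality only for balls of radius $1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:parallel} we may assume that $\rho=\rho(\omega)>1$, and then $\kappa_0\ge\xi\rho^{-1/2}$. Choose coordinates in which $1,y_1,\dots,y_m$ are orthogonal in $L^2(\partial\omega)$. Put $s_j=|\omega|/\int_{\partial\omega}y_j^2$, ordered so that $s_1\le\dots\le s_m$, and let
$$
S=\sum_{j=1}^m(1-s_j)_+ .
$$
On the span of $1,y_1,\dots,y_j$ we have $\int_\omega|\nabla v|^2\le s_j\int_{\partial\omega}v^2$. Lemma~\ref{lem:affine} and the min--max principle give $\kappa_j\ge1-s_j$, and likewise $\kappa_0\ge1$. Thus $\Xi(\omega)\ge\kappa_0+S$. Suppose, for a contradiction, that $\kappa_0+S\le\xi$.

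We claim that
\begin{equation}\label{eq:Ssmall}
m(1-S)>\xi/2 .
\end{equation}
For $m=1$ this follows from $S\le\xi-1<0.2$. Let $m\ge2$. Applying the Cauchy--Schwarz inequality to $|\omega|=\int_{\partial\omega}y_j\nu_j$ gives $s_j\le|\omega|^{-1}\int_{\partial\omega}\nu_j^2$. Using the constant test function, we obtain
$$
\kappa_0^2\ge P(\omega)/|\omega|\ge\sum_js_j\ge m-S .
$$
Hence $S+\sqrt{m-S}\le\sqrt{m+1}$. The left side is concave in $S$, and it exceeds $\sqrt{m+1}$ at $S=0.55$ and at $S=m$. So $S<0.55$, and \eqref{eq:Ssmall} follows from $0.9m>\sqrt{m+1}$.

Every $s_j$ is at least $1-S>0$. Therefore \eqref{eq:moment} gives
$$
m(\rho-1)\le\sum_j\frac{1-s_j}{s_j}\le\frac{S}{1-S}.
$$
With \eqref{eq:Ssmall} this yields $S>\xi(\rho-1)/2\ge\xi(1-\rho^{-1/2})\ge\xi-\kappa_0$, a contradiction.
\end{proof}

\section{Convex domains and reduction to cylinders}\label{sec:convex}

We place the endpoints of a diameter of $\Omega$ at $(0,0)$ and $(L,0)$, where $L=D(\Omega)$. The sections $\omega_x=\{y:(x,y)\in\Omega\}$ are nonempty exactly for $0<x<L$. By the coarea formula on $\partial\Omega$,
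\begin{equation}\label{eq:slice}
Q_\Omega(u)\le\Qs(u):=\int_\Omega u_x^2+\int_0^LQ_{\omega_x}\bigl(u(x,\cdot)\bigr)\,dx .
\end{equation}
In this section $\Omega$ is convex, and all constants depend only on $n$.

\subsection{Exclusion of wide domains}

\begin{lemma}\label{lem:wide}
There is $\Lambda\ge4$ such that, if some section has diameter $W>\Lambda$, then $N(\Omega)\ge1.1\,\xi V_1(\Omega)/\pi-1$.
\end{lemma}

\begin{proof}
Project $\Omega$ onto the plane spanned by the $x$-axis and the direction of a diameter of that section. By convexity the image has area at least $LW/2$.

\smallskip
\noindent\emph{Case 1: $n\ge3$.}
Let $d$ be the distance to $\partial\Omega$. Applying \eqref{eq:super} on $\Omega$ with $F=\chi^2e^{-2d}$ gives
$$
Q_\Omega(\chi e^{-d})\le\int_\Omega(|\nabla\chi|^2-\chi^2)e^{-2d}.
$$
Fix $p\in\partial\Omega$ and put $\mu_j=\int_{\Omega\cap B(p,j)}e^{-2d}$. Let $\chi$ be the $1$-Lipschitz cutoff equal to $1$ on $B(p,j)$ and to $0$ outside $B(p,j+1)$. The right side is then at most $\mu_{j+1}-2\mu_j$. By convexity, $\mu_j\le j^n|\Omega\cap B(p,1)|\le e^2j^n\mu_1$. Hence $\mu_{j+1}<2\mu_j$ for some $j<R_0$, where $R_0$ is an integer depending only on $n$. So $B(p,R_0)$ supports a negative direction.

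Since $n\ge3$, every point of the planar image comes from a point of $\partial\Omega$. A maximal $2R_0$-separated subset of the image therefore shows that $N(\Omega)\ge LW/(8\pi R_0^2)$. As $V_1\le CL$, it suffices to take $\Lambda$ large.

\smallskip
\noindent\emph{Case 2: $n=2$.}
The inradius $r_0$ satisfies $LW/2\le|\Omega|\le r_0P(\Omega)\le\pi r_0L$. With $\Lambda=20\pi$ we get $r_0\ge10$. Then $K=\{d\ge2\}$ contains a translate of $\frac45\Omega$, so $P(K)\ge\frac45P(\Omega)$. Let $\pr$ be the nearest-point projection onto $K$, and let $s$ be the distance to $K$. For a Lipschitz function $f$ on $\partial K$, put $u=(f\circ\pr)\min\{1,s/2\}$, with $u=0$ on $K$.

If $K$ has a unique normal at $p\in\partial K$, the normal ray leaves $\Omega$ at the point of $\partial\Omega$ nearest to $p$, which is at distance $2$. Thus $\Omega\cap\{s>2\}$ projects to the countably many corners of $K$, and $\nabla u=0$ almost everywhere there. Nearest-point projections between nested convex curves are onto, monotone and $1$-Lipschitz. Hence each level curve $\Gamma$ of $s$, at a level in $(0,2)$, satisfies
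$$
\int_\Gamma|\nabla(f\circ\pr)|^2\le\int_{\partial K}f'^2,\qquad
\int_{\partial K}f^2\le\int_\Gamma(f\circ\pr)^2\le\int_{\partial\Omega}u^2 .
$$
The gradients of $f\circ\pr$ and $s$ are orthogonal, so
$$
Q_\Omega(u)\le\frac23\int_{\partial K}f'^2-\frac12\int_{\partial\Omega}u^2\le\frac23\int_{\partial K}\Bigl(f'^2-\frac34f^2\Bigr).
$$
Fourier modes give $N(\Omega)\ge\frac{\sqrt3}{2\pi}P(K)-1\ge1.38\,V_1/\pi-1$, and $1.1\,\xi<1.32$.
\end{proof}

\subsection{Longitudinal modes}

Assume now that all sections have diameter at most $\Lambda$. They contain $0$ in their closure, so $V_1\le L+C$. Put $t(x)=\min\{x,L-x\}$ and $a(x)=|\omega_x|$, and let $d(x,y)$ be the distance from $y$ to $\partial\omega_x$.

A nonnegative concave function $h$ on $(0,L)$ satisfies $|h'|\le h/t$. This applies to $a^{1/m}$ and to the support function $h(x,\theta)$ of $\omega_x$. Since $d(x,y)=\min_{|\theta|=1}(h(x,\theta)-y\cdot\theta)$, we obtain
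\begin{equation}\label{eq:slow}
|a'|\le ma/t,\qquad|\partial_xh|\le\Lambda/t,\qquad|\partial_xd|\le\Lambda/t .
\end{equation}

\begin{lemma}\label{lem:long}
Let $I\subset(1,L-1)$ be an open interval. Let $\phi$ be either $1$ or $\Phi(d/R)$, where $R\ge\max\{1,\sup_I\rho(\omega_x)\}$. Put $A(x)=\int_{\omega_x}\phi^2$ and $\widehat\phi=\phi/\sqrt A$. Then $|\widehat\phi_x|\le C\widehat\phi/t$, and
$$
\Qs(w\widehat\phi)\le\int_I\Bigl(w'^2+\bigl(Ct^{-2}+Q_{\omega_x}(\widehat\phi)\bigr)w^2\Bigr)dx\qquad\text{for }w\in H^1_0(I).
$$
\end{lemma}

\begin{proof}
We have $C^{-1}\le\phi\le1$ and $|\phi_x|\le C/t$. Since $\phi=1$ on $\partial\omega_x$, we also have $A'=a'+2\int_{\omega_x}\phi\phi_x$. Hence $|A'|\le CA/t$, which gives the first claim. The same identity gives $2\int_{\omega_x}\widehat\phi\,\widehat\phi_x=-a'/A$, so
$$
\int_{\omega_x}(w\widehat\phi)_x^2\,dy\le w'^2-\frac{a'}Aww'+Ct^{-2}w^2 .
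$$
The function $\log a$ is concave. Therefore, in the sense of measures,
$$
(a'/A)'=(a/A)(\log a)''+(a/A)'\,(a'/a)\le Ct^{-2}.
$$
Integrating the middle term by parts completes the proof.
\end{proof}

We combine this with a standard oscillation estimate. For $I\subset(1,L-1)$ and $\kappa\ge1/2$,
\begin{equation}\label{eq:count}
\int_I\bigl(w'^2+(Ct^{-2}-\kappa^2)w^2\bigr)\quad\text{has index at least }\frac{\kappa|I|}\pi-C'\text{ on }H^1_0(I).
\end{equation}
Indeed, the Pr\"ufer angle satisfies $\theta'=\kappa-C\kappa^{-1}t^{-2}\sin^2\theta$, and $\int_It^{-2}\le2$.

\subsection{Rigidity of near-extremizers}

\begin{proposition}\label{prop:rigid}
Let $\Omega_i$ be convex domains with $L_i\to\infty$ and $\limsup N(\Omega_i)/V_1(\Omega_i)\le\xi/\pi$. Then the sets $\{(x/L_i,y):(x,y)\in\overline{\Omega_i}\}$ are uniformly bounded. Each of their subsequential Hausdorff limits has the form
$$
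\{(\tau,y):0\le\tau\le1,\ |y-c(\tau)|\le1\}
$$
with $c$ affine.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:wide}, all sections have diameter at most $\Lambda$ for large $i$. This gives boundedness, and also $\limsup N(\Omega_i)/L_i\le\xi/\pi$. Pass to a subsequence with limit $K$. This set is convex and contains $[0,1]\times\{0\}$.

If $K$ has empty interior, the inradii of the sections tend to $0$ uniformly. Then $P(\omega_x)/|\omega_x|\ge4\xi^2$ for large $i$. Lemma~\ref{lem:long} with $\phi=1$ and \eqref{eq:count} give $N(\Omega_i)\ge2\xi L_i/\pi-C$, which is impossible. So $K$ has interior, and the sections $K_\tau$ of its interior are convex domains for $0<\tau<1$.

Fix $T>0$ and cut the $x$-axis into intervals of length $T$. Let $N_i(\tau)=N(\Omega_i;I)$, where $I$ is an interval of this partition whose closure contains $\tau L_i$. Then $\int_0^1N_i\le TN(\Omega_i)/L_i$. For fixed $\tau\in(0,1)$, the sections over $I$ converge uniformly to $K_\tau$.

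Translate $I$ to $(0,T)$, and let $v_j$ be the Robin eigenfunctions of $K_\tau$. On the cylinder $(0,T)\times K_\tau$, the form $\Qs$ is negative definite on the span of
$$
\sin(\pi qx/T)\,v_j(y),\qquad q\ge1,\quad\pi q/T<\kappa_j(K_\tau).
$$
This remains true when the $v_j$ are replaced by smooth functions on $\R^m$ that are close to them in $H^1(K_\tau)$. Volume and boundary integrals of continuous functions are continuous under Hausdorff convergence of convex bodies. So the same functions span a negative space for $\Omega_i$ when $i$ is large. Hence
$$
\liminf_iN_i(\tau)\ge\sum_j\Bigl(\frac{T\kappa_j(K_\tau)}\pi-1\Bigr)_+ .
$$
The same approximation shows that $\kappa_j(K_\tau)$ is lower semicontinuous in $\tau$. Applying Fatou's lemma and then letting $T\to\infty$, we get $\int_0^1\Xi(K_\tau)\,d\tau\le\xi$.

By Theorem~\ref{thm:cross} and continuity, every $K_\tau$ is a unit ball, with centre $c(\tau)$ say. Its support function $1+c(\tau)\cdot\theta$ is concave in $\tau$ for every unit vector $\theta$, so $c$ is affine. Since $K$ is the closure of its interior, it has the stated form.
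\end{proof}

\subsection{The bounded remainder}

\begin{proposition}\label{prop:fine}
There is $\delta_0\in(0,1)$ such that, if every section of $\Omega$ lies in some ball of radius $1+\delta_0$, then $N(\Omega)\ge\xi L/\pi-C$.
\end{proposition}

\begin{proof}
We may assume $L>2$. The function $\rho(x)=\rho(\omega_x)$ is concave, so $J=\{x\in(1,L-1):\rho(x)>1\}$ is an interval. Its complement in $(1,L-1)$ consists of at most two intervals $I$. On these, Lemmas~\ref{lem:parallel} and~\ref{lem:long} with $R=1$, together with \eqref{eq:count}, give $N(\Omega;I)\ge\xi|I|/\pi-C$. It remains to prove the same bound for $J\ne\emptyset$.

Put $\delta=\sup_J\rho-1\le\delta_0$, and define $\widehat\phi$ on $J$ with $R=1+\delta$. The same argument gives $N(\Omega;J)\ge(\xi-C\delta)|J|/\pi-C$. This suffices if $\delta|J|\le4$, so assume that $\delta|J|>4$. On the middle half $J'$ of $J$ we then have
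$$
\rho-1\ge\delta/4,\qquad1/t\le4/|J|\le\delta .
$$
If $\delta_0$ is small, compactness and strict monotonicity of $\rho$ show that the sections over $J$ are close to unit balls. In particular $|\omega_x|\ge b_m/2$.

\smallskip
\noindent\emph{Step 1: transversal modes.}
Let $c(x)$ be the barycentre of $\partial\omega_x$. We claim that $|c'|\le C/t\le C\delta$ on $J'$. To see this, let two sections be at Hausdorff distance $\eps$. Both lie in a convex set $\omega'$ at distance at most $2\eps$ from each. The nearest-point projection from $\partial\omega'$ to either boundary is onto and $1$-Lipschitz, and it moves points by at most $2\eps$. It therefore pushes the surface measure of $\partial\omega'$ to a measure that dominates the surface measure of the target. The excess mass is a difference of perimeters, which is $O(\eps)$. So the barycentres differ by $O(\eps)$, and the claim follows from \eqref{eq:slow}.

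Put $\psi_j=y_j-c_j(x)$. Since $\widehat\phi$ is constant on $\partial\omega_x$, the associated bilinear form satisfies
\begin{equation}\label{eq:orth}
Q_{\omega_x}(\widehat\phi,\psi_j)=\int_{\partial\omega_x}\widehat\phi\,(\nu_j-\psi_j)=0 .
\end{equation}
By \eqref{eq:moment}, $\sum_jQ_{\omega_x}(\psi_j)\le-m|\omega_x|(\rho-1)\le-\eta_0\delta$ on $J'$, with $\eta_0=mb_m/8$.

For $H\ge1$, place $\lfloor\sqrt\delta\,|J|/(2H)\rfloor$ disjoint intervals of length $H/\sqrt\delta$ in $J'$. On each of them take a rescaled copy $g$ of a fixed smooth bump, with
$$
\|g\|_2=1,\qquad\|g'\|_2\le C\sqrt\delta/H,\qquad\|g''\|_2\le C\delta .
$$
Then $\sum_j\Qs(g\psi_j)\le C\delta H^{-2}+C\delta^2-\eta_0\delta$. Fix $H$ large and take $\delta_0$ small. For each $g$ there is then an index $j$ such that $v_g=g\psi_j$ satisfies $\Qs(v_g)\le-\eta_1\delta$, where $\eta_1=\eta_0/(2m)$.

\smallskip
\noindent\emph{Step 2: interaction with the longitudinal modes.}
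Let $w\in H^1_0(J)$ and $\beta(x)=\int_{\omega_x}\widehat\phi\,\psi_j$. On $J'$ we have $|\widehat\phi_x|+|c'|\le C\delta$, and hence, by \eqref{eq:slow}, $|\beta|\le C$ and $|\beta'|\le C\delta$. By \eqref{eq:orth},
$$
\Qs(w\widehat\phi,v_g)=\int_\Omega(w'\widehat\phi+w\widehat\phi_x)(g'\psi_j-gc_j').
$$
Three of the four products contain a factor $\widehat\phi_x$ or $c_j'$. The remaining one is $\int w'g'\beta=-\int w(g''\beta+g'\beta')$. Therefore
$$
|\Qs(w\widehat\phi,v_g)|\le C\delta\|w\|_{H^1(\operatorname{supp}g)} .
$$
The bumps have disjoint supports, so Young's inequality gives
$$
\Qs\Bigl(w\widehat\phi+\sum_g\alpha_gv_g\Bigr)\le\Qs(w\widehat\phi)+C\delta\|w\|_{H^1(J)}^2-\frac{\eta_1\delta}2\sum_g\alpha_g^2 .
$$
By Lemmas~\ref{lem:parallel} and~\ref{lem:long} and \eqref{eq:count}, the part of the right side involving $w$ has index at least $(\xi-C\delta)|J|/\pi-C$. Thus
$$
N(\Omega;J)\ge\frac{(\xi-C\delta)|J|}\pi+\frac{\sqrt\delta\,|J|}{2H}-C\ge\frac{\xi|J|}\pi-C
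$$
when $\delta_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We first show that $N(\Omega)\ge\xi V_1(\Omega)/\pi-C$ for all convex domains. Otherwise $N-\xi V_1/\pi\to-\infty$ along some sequence, and Proposition~\ref{prop:rigid} applies. Along a subsequence, all sections eventually lie in balls of radius $1+\delta_0$, and $V_1\le L+C$. This contradicts Proposition~\ref{prop:fine}. Scaling so that $\sigma_k=1$ gives the upper bound.

For the lower bound take $\Omega=(0,L)\times B^m$ with $L\ge2$. The eigenvalues of $Q_\Omega$ are the sums $\lambda_q((0,L))+\lambda_j(B^m)$. The eigenvalues of the interval are at least $-2$. Since $H^1_0$ has codimension two in $H^1$, they also satisfy $\lambda_{q+1}((0,L))\ge(\pi q/L)^2$ for $q\ge1$. So at most $\xi L/\pi+2$ sums with $j=0$ are negative. A negative sum with $j\ge1$ requires $q\le1$ and $\lambda_j(B^m)<2$. Hence $N(\Omega)\le\xi L/\pi+C$. For large $k$, the choice $L=\pi(k-C)/\xi$ gives $\sigma_k\ge1$ and $D\ge L$.

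Finally, scale the domains $\Omega_k$ so that $\sigma_k=1$. They satisfy the hypotheses of Proposition~\ref{prop:rigid}. A translation and a rotation through an angle $O(1/L)$ remove the affine function $c$ from any subsequential limit. This proves the convergence statement.
\end{proof}

\section{Arbitrary domains and the large-dimension regime}\label{sec:all}

\subsection{The sharp profile inequality}

Let $\Omega$ be any domain, positioned as in Section~\ref{sec:convex}. Define its profile $r(x)$ by $|\omega_x|=b_mr(x)^m$. It is bounded, positive and lower semicontinuous on $(0,L)$. As in \cite{ABHN,GW}, we test with functions of $x$ alone. By \eqref{eq:slice} and the isoperimetric inequality in each section,
\begin{equation}\label{eq:1d}
Q_\Omega(f)\le b_m\int_0^L\bigl(r^mf'^2-mr^{m-1}f^2\bigr)dx .
\end{equation}
For $m=1$, the resulting extremal problem goes back to Troesch's work on sloshing \cite{Tr}; see also \cite{HM}. We solve it for all $m$ and $k$ by optimizing pointwise in a Riccati equation.

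For $\zeta\ne0$ put
$$
F(\zeta)=\max_{r>0}\frac{1-r^m/2}{\zeta^2r^{-m}+mr^{m-1}} .
$$
Differentiation shows that the maximum is attained at the unique $r=\varrho(\zeta)\in(0,1)$ satisfying the first equation below, and that its value is given by the second:
\begin{equation}\label{eq:param}
\zeta^2=\frac{r^{2m-1}(m-1+r^m/2)}{1-r^m},\qquad F(\zeta)=\frac{1-r^m}{(2m-1)r^{m-1}} .
\end{equation}
The product $\zeta F(\zeta)$ vanishes at both ends of this parametrization. Integration by parts therefore gives
$$
\int_\R F\,d\zeta=\frac2{2m-1}\int_0^1|\zeta(r)|\,\frac{m-1+r^m}{r^m}\,dr=\ell_n .
$$

\begin{proposition}\label{prop:profile}
If $\sigma_k(\Omega)\ge1$, then for every $R>0$,
$$
\int_0^L\Bigl(1-\frac{r(x)^m}{2R^m}\Bigr)_+dx\le k\ell_n\sqrt R .
$$
\end{proposition}

\begin{proof}
On a compact interval $I\subset(0,L)$, the profile is bounded away from zero. Extend functions on $I$ by constants and use \eqref{eq:1d}. This shows that the Neumann problem
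\begin{equation}\label{eq:SL}
-(r^mf')'=\mu\,mr^{m-1}f
\end{equation}
on $I$ has $\mu_k\ge1$, where $\mu_0=0$. The substitution $r\to r/R$, $x\to x/\sqrt R$ preserves \eqref{eq:SL}, so we may assume $R=1$.

Solve \eqref{eq:SL} with $\mu=1$ and the Neumann condition at the left endpoint, and write $\zeta=-r^mf'/f=\tan\theta$. Then
\begin{equation}\label{eq:ric}
\zeta'=\zeta^2r^{-m}+mr^{m-1},\qquad\theta'=r^{-m}\sin^2\theta+mr^{m-1}\cos^2\theta .
\end{equation}
The angle $\theta$ increases from $0$. By Sturm comparison its final value is at most $k\pi$, since $\mu_k\ge1$. So $\zeta$ takes each nonzero real value at most $k$ times. By the definition of $F$ we have $(1-r^m/2)_+\le F(\zeta)\zeta'$ almost everywhere. Integrate this inequality and let $I$ exhaust $(0,L)$.
\end{proof}

\subsection{Extremal profiles}

Fix $\eta\in(0,1/4)$, and choose $\eps\in(0,1)$ such that $\int_{\{\varrho>\eps\}}F\ge(1-\eta)\ell_n$. Solve the equation for $\theta$ in \eqref{eq:ric} with
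$$
r=\max\{\varrho(\tan\theta),\eps\},
$$
starting from $\theta(0)=0$ and stopping when $\theta(L)=k\pi$. Here $\varrho(0)=0$ and $\varrho(\pm\infty)=1$. The resulting profile $r\colon[0,L]\to[\eps,1]$ consists of $k$ equal spindles, and $r(0)=r(L)=\eps$. Its Neumann problem \eqref{eq:SL} has $\mu_k=1$, and
\begin{equation}\label{eq:near}
L\ge\int_0^L(1-r^m/2)\,dx\ge(1-\eta)k\ell_n\ge1 .
\end{equation}
From \eqref{eq:param} we get $\frac{d}{dr}\log|\zeta|\ge\frac{2m-1}{2r}\cdot\frac{1-r^m/2}{1-r^m}$. Hence, where $\eps<r<1$,
$$
\Bigl|\frac{dx}{dr}\Bigr|=\frac{F(\zeta)}{1-r^m/2}\Bigl|\frac{d\zeta}{dr}\Bigr|\ge\frac12\sqrt{\frac{m-1+r^m/2}{r(1-r^m)}}\ge\sqrt{\frac m8}.
$$
So $r$ is Lipschitz with $|r'|\le\sqrt{8/m}$.

\begin{lemma}\label{lem:spindle}
For $0<h\le1$, the domain $\Omega_h=\{0<x<L,\ |y|<hr(x)\}$ satisfies
$$
\sigma_k(\Omega_h)\ge\frac h{1+C\sqrt{h/m}},
$$
where $C$ is an absolute constant.
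\end{lemma}

\begin{proof}
Write $E(u)=\int_{\Omega_h}|\nabla u|^2$ and $S(u)=\int_0^L\int_{\partial\omega_x}u^2$. Decompose $u=u_0+u_1$, where $u_0$ is the average of $u$ over the orthogonal group of $\R^m$. This decomposition is orthogonal for both forms. The first nonzero Steklov eigenvalue of each section is at least $1/h$, so $S(u_1)\le hE(u_1)$.

Let a bar denote the mean over $\omega_x$, and let $f(x)$ be the value of $u_0$ on $\partial\omega_x$. Differentiation and the divergence theorem give
$$
(\overline{u_0})'=\overline{\partial_xu_0+(r'/r)\,y\cdot\nabla_yu_0},\qquad f-\overline{u_0}=\frac1m\,\overline{y\cdot\nabla_yu_0}.
$$
The profile $hr$ has $\mu_k=h$. Require $\overline{u_0}$ to be orthogonal to its first $k$ Neumann eigenfunctions, which imposes $k$ linear conditions on $u$. Since $P(\omega_x)=m|\omega_x|/(hr)$, the Cauchy--Schwarz inequality gives
$$
S(\overline{u_0})\le h^{-1}(1+8h^2/m)E(u_0),\qquad S(f-\overline{u_0})\le(h/m)E(u_0).
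$$
Therefore $S(u)\le\Gamma E(u)$, where $\Gamma=h^{-1}\bigl(\sqrt{1+8h^2/m}+h/\sqrt m\bigr)^2\ge1$.

The lateral boundary contributes at most $\sqrt{1+8h^2/m}\,S(u)$ to $\int_{\partial\Omega_h}u^2$. For the two end caps, the divergence theorem gives $m\|u\|_2^2\le hS(u)+2h\|u\|_2E(u)^{1/2}$, and so $\|u\|_2^2\le6(h/m)\Gamma E(u)$. The cylinder joining the caps lies in $\Omega_h$ and has length at least $1$. Each cap thus contributes at most
$$
\|u\|_2^2+2\|u\|_2E(u)^{1/2}\le C\sqrt{h/m}\,\Gamma E(u).
$$
Hence $\int_{\partial\Omega_h}u^2\le h^{-1}(1+C\sqrt{h/m})E(u)$ on a subspace of codimension at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
For a profile $r$ put $r_*=(L^{-1}\int_0^Lr^m)^{1/m}$. Elementary calculus gives
\begin{equation}\label{eq:max}
\max_{R>0}\frac1{\sqrt R}\Bigl(1-\frac{r_*^m}{2R^m}\Bigr)=\frac{\ell_n}{\sqrt{\gamma_nr_*}} .
\end{equation}
If $\sigma_k(\Omega)=1$, Proposition~\ref{prop:profile} and \eqref{eq:max} yield $L^2\le\gamma_nk^2r_*$. This is the stated inequality. For the extremal profile, \eqref{eq:near} and \eqref{eq:max} yield $L^2\ge(1-\eta)^2\gamma_nk^2r_*$. Sharpness follows from Lemma~\ref{lem:spindle} on letting $h\to0$ and then $\eta\to0$.
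\end{proof}

\subsection{Thick slabs}

Proposition~\ref{prop:profile} controls the length of the part of $\Omega$ where the profile is not much larger than $1$. The next lemma controls the rest. Its proof averages over plane waves, an idea due to Kr\"oger \cite{Kr}. Call $x_0\in\R$ \emph{$\eps$-thick} if
$$
|\Omega\cap\{|x-x_0|<1\}|\ge b_n(1+\eps)^n .
$$

\begin{lemma}\label{lem:thick}
Let $\eps\in(0,1)$ and $H>0$, and let $n\ge n_0(\eps,H)$. For every domain $\Omega\subset\R^n$, every $\eps$-thick point lies in an open interval $I$ with $N(\Omega;I)\ge H|I|/\sqrt n$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the interval.}
Put $A=100/\eps^2$, and define $\mathcal R(s)$ by $b_n\mathcal R(s)^n=|\Omega\cap\{|x-x_0|<s\}|$. Choose $s\ge1$ maximizing $\mathcal R(s)-s/(A\sqrt n)$. Set
$$
R=\mathcal R(s)\ge1+\eps,\qquad w=AR/\sqrt n,\qquad I=(x_0-s-w,\,x_0+s+w).
$$
Maximality gives $s\le1+A\sqrt n\,R$ and $\mathcal R(s+w)\le(1+1/n)R$. In particular $|I|\le6A\sqrt n\,R$, and $U=\Omega\cap(I\times\R^m)$ has volume at most $e\,b_nR^n$. Let $g(x)$ equal $1$ for $|x-x_0|\le s$, vanish outside $I$, and be affine in between. With norms in $L^2(\Omega)$,
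\begin{equation}\label{eq:g}
\|g\|^2\ge b_nR^n,\qquad\|\nabla g\|^2\le2w^{-2}\|g\|^2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: a semibounded comparison form.}
Put $\beta=m/R\le n/\mathcal R(s+w)$. Let $f\in W^{1,1}(\Omega)$ vanish outside $U$. The sharp $L^1$ Sobolev inequality, applied to its extension by zero, and H\"older's inequality give
$$
\beta\int_\Omega|f|\le\int_\Omega|\nabla f|+\int_{\partial\Omega}|f| .
$$
By the Hahn--Banach theorem there are a vector field $X$ and a boundary function $\chi$, with $|X|,|\chi|\le1$, such that $\beta\int_\Omega f=\int_\Omega X\cdot\nabla f+\int_{\partial\Omega}\chi f$ for all such $f$. Take $f=|u|^2$, where $u\in H^1(\Omega;\mathbb C)$ vanishes outside $U$. Then
$$
Q_\Omega(u)\le Q'(u):=\int_\Omega\bigl(|\nabla u|^2+X\cdot\nabla|u|^2-\beta|u|^2\bigr).
$$
The form $Q'$ is closed in $L^2(U)$, has discrete spectrum, and is bounded below by $-(\beta+1)$. Its negative spectral projection $\Pi$ has rank $j\le N(\Omega;I)$, and $Q'(u)\ge-(\beta+1)\|\Pi u\|^2$.

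Let $u_p=ge^{ip\cdot z}/\|g\|$, where $p\in\R^n$ is a centred Gaussian vector with covariance $\tau\,\mathrm{Id}$. By \eqref{eq:g},
$$
Q'(u_p)\le|p|^2+2w^{-2}+3w^{-1}-\beta\le|p|^2+\frac{5n}{AR}-\beta .
$$
Taking expectations, we obtain
\begin{equation}\label{eq:Theta}
\Theta:=\mathbb E\|\Pi u_p\|^2\ge\frac{m-n\tau R-5n/A}{m+R} .
\end{equation}
Let $\mu$ be the probability measure on $\Omega$ with density $g^2/\|g\|^2\le1/(b_nR^n)$. Let $G$ be the operator on $L^2(\mu)$ with kernel $e^{-\tau|z-z'|^2/2}$. It is unitarily equivalent to $\mathbb E[u_p\otimes\overline{u_p}]$. Hence $\Theta$ is at most the sum of the $j$ largest eigenvalues of $G$.

Suppose that the lemma fails along a sequence of dimensions $n\to\infty$. Then $j\le6AHR$ along this sequence.

\smallskip
\noindent\emph{Step 3: $R$ and $j$ are bounded.}
Take $\tau=1/(2R)$. For large $n$, \eqref{eq:Theta} gives $\Theta\ge1/(8R)$. The Schur test and the bound on the density of $\mu$ give
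$$
\|G\|\le\frac1{b_nR^n}\int_{|z|<R}e^{-|z|^2/(4R)}\,dz=n\int_0^1e^{-Rq^2/4}q^{n-1}\,dq\le\frac{384\,n}{(n-6)R^3},
$$
where we used $e^{-v}\le6v^{-3}$. Since $\Theta\le j\|G\|$, we get $j\ge cR^2$ with an absolute constant $c>0$. Together with $j\le6AHR$, this bounds both $R$ and $j$.

\smallskip
\noindent\emph{Step 4: the threshold $R=1$.}
Now take $\tau=\eps/(2R^2)$. By \eqref{eq:Theta} and Step 3,
\begin{equation}\label{eq:low}
\liminf\Theta\ge1-\frac\eps{2(1+\eps)}-\frac{\eps^2}{20}\ge1-\frac\eps2+\frac{\eps^2}5>e^{-\eps/2}.
\end{equation}
Write the kernel of $G$ as $\langle e_z,e_{z'}\rangle$ for unit vectors $e_z$ in a real Hilbert space. The operator $G$ has the same nonzero eigenvalues as $\int e_z\otimes e_z\,d\mu$. So $\Theta\le\int\|\Pi'e_z\|^2d\mu$ for some orthogonal projection $\Pi'$ of rank at most $j$.

Fix $\eta>0$. Since $j$ is bounded, $U$ can be partitioned into a bounded number of measurable sets $Y$, on each of which $\Pi'e_z$ varies by at most $\eta$. The sets with $\mu(Y)<1/n$ have total mass $o(1)$. On any other set, the conditional measure $\mu_Y$ has density at most $n/(b_nR^n)$. The Riesz rearrangement inequality and the bathtub principle \cite[Theorems 3.7 and 1.14]{LL} then give
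$$
\Bigl\|\int e_z\,d\mu_Y\Bigr\|^2=\iint e^{-\tau|z-z'|^2/2}\,d\mu_Y\,d\mu_Y\le\mathbb E\,e^{-\tau|Z-Z'|^2/2},
$$
where $Z$ and $Z'$ are independent and uniform on the ball of radius $Rn^{-1/n}$. As $n\to\infty$, the ratio $|Z-Z'|^2/R^2$ tends to $2$ in probability, so the right side tends to $e^{-\eps/2}$. Hence $\|\Pi'e_z\|\le e^{-\eps/4}+\eta+o(1)$ on $Y$. Letting $\eta\to0$ gives $\limsup\Theta\le e^{-\eps/2}$, contrary to \eqref{eq:low}.
\end{proof}

\subsection{The sharp constant in high dimension}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Lemma~\ref{lem:spindle} with $h=1$ and \eqref{eq:near} give, on letting $\eta\to0$,
$$
M_k(n)\ge\frac{k\ell_n}{1+C/\sqrt m}=(2-o(1))\sqrt n\,k
$$
uniformly in $k$.

For the upper bound fix $\eps\in(0,1)$, let $n\ge n_0(\eps,1/\eps)$, and scale $\Omega$ so that $\sigma_k=1$. The set $\mathcal T$ of $\eps$-thick points in $[0,L]$ is compact. A minimal finite cover of $\mathcal T$ by intervals from Lemma~\ref{lem:thick} splits into two families of disjoint intervals. Since $N(\Omega)\le k$, it follows that $|\mathcal T|\le2\eps\sqrt n\,k$.

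The set $[0,L]\setminus\mathcal T$ is covered by at most $L+1$ intervals $(x_0-1,x_0+1)$ whose centres are not $\eps$-thick. Since $b_n\le2b_m$,
$$
\int_{[0,L]\setminus\mathcal T}r^m\,dx\le2(L+1)(1+\eps)^n .
$$
Proposition~\ref{prop:profile} with $R=1+2\eps$ now gives
$$
L\le k\ell_n\sqrt{1+2\eps}+2\eps\sqrt n\,k+(L+1)\frac{(1+\eps)^n}{(1+2\eps)^{n-1}} .
$$
The last fraction tends to $0$, and $\ell_n\sim2\sqrt n$. Therefore
$$
\limsup_{n\to\infty}\ \sup_{k\ge1}\frac{M_k(n)}{2\sqrt n\,k}\le\sqrt{1+2\eps}+\eps .
$$
Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
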